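# Every non-constant analytic racket makes the bouncing ball chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ball falls under gravity and bounces elastically on a periodically moving racket. We prove that if the motion of the racket is real-analytic and not constant, then the system has positive topological entropy at every sufficiently high resonance. No largeness, genericity or nondegeneracy is assumed. Thus the racket at rest is the only analytic racket without chaos, and chaos holds for an open dense set of smooth rackets.

## 1. Introduction

Let $f$ be the $1$-periodic height of the racket and $g$ the acceleration of gravity. Let $t$ be an impact time and $v$ the velocity relative to the racket just after it. For large $v$, the impact map $P(t,v)=(\bar t,\bar v)$ is an embedding of a half-cylinder, analytic if $f$ is [M3]. It is given by
$$v=\tfrac g2(\bar t-t)+f[t,\bar t]-\dot f(t),\qquad \bar v=\tfrac g2(\bar t-t)-f[t,\bar t]+\dot f(\bar t),\tag{1}$$
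where $f[t,\bar t]=(f(\bar t)-f(t))/(\bar t-t)$.

**Previous results.** Ruiz-Herrera and Torres [RT] constructed particular chaotic rackets. Marò [M1] obtained symbolic dynamics when $\max\dot f\ge g/2$ and $\min\dot f\le -g/2$, and suggested that chaos should be generic. He later [M2] obtained positive entropy when
$$\min\ddot f<-\frac{g}{1+\sqrt{1+g/\max\ddot f}}.$$
These are the best general criteria I know. For any fixed profile, both fail at small amplitude.

**Theorem 1.** *Let $f$ be real-analytic, $1$-periodic and non-constant. For every sufficiently large integer $m$ there are a compact set $\Lambda_m$ and an integer $N\ge1$ such that $P^N\Lambda_m=\Lambda_m$ and $P^N|_{\Lambda_m}$ has the full two-shift as a factor. All flights of the orbits through $\Lambda_m$ last between $m-3$ and $m+3$.*

**Corollary 2.** *For real-analytic $f$, the following are equivalent.*

1. *$f$ is constant.*
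2. *For some $v_0$, all compact invariant subsets of $\{v>v_0\}$ have zero topological entropy.*
3. *For some $v_0$, $P$ has a non-constant real-analytic first integral on $\{v>v_0\}$.*

**Corollary 3.** *Let $2\le r\le\infty$. For each $v_0$, an open dense set of $C^r$ rackets has a horseshoe in $\{v>v_0\}$. Hence a generic $C^r$ racket has horseshoes at arbitrarily large velocities.*

*Proof of the corollaries.* By Katok's theorem [K], a compact invariant set of positive entropy for a $C^2$ surface diffeomorphism has a horseshoe in each of its neighbourhoods. A horseshoe excludes analytic first integrals [Mo]. It persists under $C^1$ perturbations of $P$, hence under $C^2$ perturbations of $f$. Non-constant analytic functions are dense in $C^r$. Finally, for constant $f$ the map $P$ is a shear preserving $v$. ∎

Corollary 2 is the analogue, for this model, of the Birkhoff conjecture in its strong form, where zero entropy replaces integrability. For convex billiards, the recent rigidity theorem announced in [O] assumes a foliation by invariant curves, and positive entropy is known for generic analytic tables [BFLS]. A dichotomy without genericity was proved for two-centre billiards in [BT].

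At high energy $P$ tends to a generalized standard map. For entire $f$, that map has no saddle connections by Ushiki's theorem [U]. For analytic $f$, however, it can be integrable [S], so Theorem 1 cannot be deduced from the limit map. I do not settle whether every non-constant *smooth* racket is chaotic, and I obtain no effective threshold for $m$.

**Method.** If Theorem 1 fails, infinitely many resonances have an unbroken separatrix (§2). In suitable coordinates the generating function is affine in the resonance number $m$ (§3). The separatrix then persists for all real $m>0$, although non-integer values have no physical meaning (§§4–5). As $m\to0$, this is incompatible with the branching of the complexified dynamics at grazing impacts (§§6–7).

The continuation in a parameter is in the spirit of results on periodic invariant curves in [AMS, FS]. The rescaled limit problems play the role of the inner equations in the theory of separatrix splitting initiated by Lazutkin; see [BGM].

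## 2. Chaos or a connection

Rescale and translate heights so that $g=2$ and $\min f=0$. Fix consecutive zeros $a<b\le a+1$ of $f$. For a large integer $m$ write $t_n=nm+x_n$. For $u=\bar x-x$ with $|u|\le4$, put
$$h(x,\bar x)=\frac{u^2}2+\frac{u^3}{6m}+\Big(1+\frac um\Big)\big(f(x)+f(\bar x)\big)-\frac{(f(\bar x)-f(x))^2}{2m(m+u)}.$$
By (1), $-mh_1=v^2/2+R(x)$ and $mh_2=\bar v^2/2+R(\bar x)$, where $R=2f-\dot f^2/2-m^2/2$. So the orbits of $P$ in this range are the solutions of
$$\Delta(x_{n-1},x_n,x_{n+1}):=-h_2(x_{n-1},x_n)-h_1(x_n,x_{n+1})=0.$$
For large $m$ we have $h_{12}\le-\frac12$ and $h\ge\frac14u^2+\frac12(f(x)+f(\bar x))$. In particular, $\Delta$ increases strictly in its outer arguments. At a zero $z$ of $f$ we have $h(z,z)=\Delta(z,z,z)=0$.

The next proposition combines the Peierls barrier [Ma] with Angenent's sub- and supersolutions [A].

**Proposition 4.** *For each large integer $m$, either the conclusion of Theorem 1 holds, or there is an increasing homeomorphism $\phi$ of $[a,b]$ with $\phi(x)>x$ on $(a,b)$ and $\Delta(\phi^{-1}x,x,\phi x)=0$.*

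*Proof.* Consider $N$-step paths, $N\ge2$, that stay between two consecutive zeros and have given endpoints $p<p'$, at least one of which is a zero. Let $A_N(p,p')$ be the minimum of $\sum h$, and call the minimizers *segments*.

The interior points of a segment lie strictly between the zeros. Otherwise some interior point at a zero would have a different neighbour, and moving it inward would lower the sum. So $\Delta=0$ at interior points.

Suppose the step adjacent to a zero endpoint has length $\eta$. Repeating that endpoint and moving the new interior point inward gives $A_{N+1}\le A_N-c\eta^2$. Hence $A_N$ converges, and these end steps are nonzero and tend to $0$ as $N\to\infty$.

The functions $U^-(x)=\lim A_N(a,x)$ and $U^+(x)=\lim A_N(x,b)$ are nonnegative, Lipschitz and semiconcave on $[a,b]$, with $U^-(a)=U^+(b)=0$. They satisfy
$$U^+(x)=\min_{x'}\big(h(x,x')+U^+(x')\big),\qquad U^-(x)=\min_{x'}\big(U^-(x')+h(x',x)\big).$$
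Where $U^+$ is differentiable, the first minimizer $\phi(x)$ is determined by $(U^+)'(x)=h_1(x,\phi x)$. It is the limit of the second points of the segments from $x$ to $b$. The same holds for $U^-$ and its minimizer $\tilde\phi(x)$. The sum $U^-+U^+$ has equal values at $a$ and $b$.

*Case 1: the sum is constant.* Both functions are then differentiable on $(a,b)$, so $\phi$ and $\tilde\phi$ are continuous. Since $U^+(x)\le U^+(a)$ and $U^+(x)<h(x,b)$, we have $\phi(x)\in(a,b)$, and likewise for $\tilde\phi$.

Constancy gives $U^-(\phi x)=U^-(x)+h(x,\phi x)$. Hence $\tilde\phi\phi=\mathrm{id}$, and similarly $\phi\tilde\phi=\mathrm{id}$. The function $U^+$ decreases strictly along orbits of $\phi$ and is maximal at $a$. So $\phi$ has no interior fixed point, is increasing, and moves points to the right. Finally, $\Delta(\phi^{-1}x,x,\phi x)=-(U^-+U^+)'(x)=0$.

*Case 2: the sum is not constant.* Choose points $c_1,c_2$ where $U^\pm$ are differentiable and the sum has positive and negative derivative, respectively. Joining long segments $a\to c_i\to b$ gives $\Delta<0$ at $c_1$ and $\Delta>0$ at $c_2$. When two segments are joined at a zero, $\Delta<0$ there if the outgoing step is small enough compared with the incoming one. In the opposite case $\Delta>0$.

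Fix a long segment $c_1\to b$. Follow it by successively longer segments between consecutive zeros, up to $a+1$. Precede it by any sufficiently long segment $a\to c_1$. This gives blocks from $a$ to $a+1$ of every length at least some $N_0$, whose translates can be concatenated with $\Delta\le0$ everywhere. Symmetrically, $c_2$ gives blocks from $b-1$ to $b$ with $\Delta\ge0$.

So for any integers $n_j$, $j\in\mathbb Z$, with $n_{j+1}-n_j\ge N_0$, there are increasing sequences $x^\pm$ with
$$\Delta(x^+)\le0\le\Delta(x^-),\qquad x^+_{n_j}=a+j,\qquad x^-_{n_j}=b+j-2.$$
Then $x^-\le x^+$. Let $x$ be the supremum of all sequences between them with $\Delta\ge0$. It satisfies $\Delta\ge0$ by monotonicity. Equality holds everywhere, since otherwise one entry could be raised. Thus $x$ is an orbit, with $|x_{n+1}-x_n|\le3$ and $x_{n_j}\in[a+j-2,a+j]$.

Take $N=10N_0$ and divide each time window $[iN,(i+1)N]$ at will into one block or ten. Then $x_{(i+1)N}-x_{iN}$ lies in $[-1,3]$ or $[8,12]$ accordingly. Let $\Lambda_m$ consist of all points whose full orbits satisfy $|x_{n+1}-x_n|\le3$ and have all window increments in these two intervals. It is compact and $P^N$-invariant, and the increments define the required factor map. ∎

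From now on, suppose that the second alternative holds for infinitely many $m$.

## 3. Apex coordinates

By (1), $\phi(x)+\phi^{-1}(x)=2x+2\dot f(x)+O(1/m)$. Letting $m\to\infty$ shows that $\ddot f\ge-1$ on $[a,b]$. So $\sigma=x+\dot f(x)/2$ is an analytic diffeomorphism of $[a,b]$. Define
$$K(\sigma)=f(x)+\tfrac14\dot f(x)^2,\qquad \kappa=1-\tfrac12K''.$$
Then $K'(\sigma)=\dot f(x)$ and $\kappa=(1+\ddot f/2)^{-1}>0$. The function $K$ is analytic near $[a,b]$ and positive on $(a,b)$. It has zeros of even orders $2k$ at $a$ and $2k'$ at $b$.

Let the flight preceding the $n$-th impact reach its apex at time $y_n+(n-\frac12)m$ and height $H_n$. The velocities before and after an impact are $\dot f\mp v$. Hence consecutive apexes satisfy
$$\begin{gathered}\sigma=\tfrac12(y+\bar y),\qquad w:=\bar y-y=v-m,\\ H=K(\sigma)+\tfrac14v^2-\tfrac12vK'(\sigma),\qquad \bar H=K(\sigma)+\tfrac14v^2+\tfrac12vK'(\sigma).\end{gathered}\tag{2}$$
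Put $q=H-m^2/4-K(y)$. Then (2) says that $q=-\ell_1(y,\bar y)$ and $\bar q=\ell_2(y,\bar y)$, where
$$\ell=m\Big(K(\sigma)+\frac{w^2}4\Big)+\frac{w^3}{12}B(\sigma,w),\qquad \frac{w^3}{12}B=\frac{w^3}{12}+wK(\sigma)-\int_y^{\bar y}K.$$
Here $B$ is analytic, $B(\sigma,0)=\kappa(\sigma)$, and $\ell_{12}=-\frac12(m+w)\kappa(\sigma)$. These formulas make sense for complex $m$. We write $T$ for a branch of $(y,q)\mapsto(\bar y,\bar q)$.

For $m>0$, a *connection* is an increasing homeomorphism $\psi$ of $[a,b]$, with $\psi(y)>y$ on $(a,b)$, such that
$$G(y):=-\ell_1(y,\psi y)=\ell_2(\psi^{-1}y,y).\tag{3}$$
The graph $q=G(y)$ is then invariant. Along orbits of $\phi$,
$$y_{n+1}=\frac{x_n+x_{n+1}}2+\frac{f(x_{n+1})-f(x_n)}{2(m+x_{n+1}-x_n)}.$$
For large $m$ this is an increasing homeomorphism of $[a,b]$ as a function of $x_n$, and it conjugates $\phi$ to a connection. So Theorem 1 follows from the next statement, whose proof occupies the rest of the paper.

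**Theorem 5.** *The set of $m>0$ admitting a connection is bounded.*

Reflection in $y$, combined with time reversal, exchanges the roles of $a$ and $b$.

## 4. Slow dynamics

### 4.1 An almost conserved energy

Replacing $B$ by $\kappa$ and treating $w$ as a velocity gives a Lagrangian with momentum and energy
$$q=\tfrac12mw+\tfrac14\kappa w^2,\qquad E_0(y,q)=\tfrac14mw^2+\tfrac16\kappa w^3-mK(y).$$
Note that $\partial_qE_0=w$. The velocity $\omega(y)$ on the level $E_0=0$ solves
$$\omega^2\big(1+\tfrac23W\big)=4K,\qquad W=\kappa\omega/m.$$
Equivalently, $W\sqrt{1+2W/3}=\chi$, where $\chi=2\kappa\sqrt K/m$.

We use the branch with $W\sim\chi$ at $0$, and its analytic continuations. This branch is holomorphic near $0$ and for $|\arg\chi|<\pi$, since branching requires $W=-1$ and $\chi^2=1/3$. From $\arg\chi=\arg W+\frac12\arg(1+\frac23W)$ and differentiation we get
$$\arg W\text{ lies between }\tfrac23\arg\chi\text{ and }\arg\chi,\qquad \frac{d\log W}{d\log\chi}=\frac{1+2W/3}{1+W}.\tag{4}$$

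Let $y\ne a,b$ lie in a small complex neighbourhood of $[a,b]$. Call $y$ *regular* if $|1+W|$ and $|1+\frac23W|$ exceed a fixed positive constant, on which the estimates may depend. This holds if $\chi$ is small or $|\arg\chi|$ stays away from $\pi$. At regular points $|\omega|\asymp\min(|K|^{1/2},|mK|^{1/3})$. Put
$$d=\min(|y-a|,|y-b|),\qquad s=|\omega|/d,\qquad \zeta=E_0/(mK).$$
Near the branch $w=\omega$ we use $(y,\zeta)$ as coordinates.

**Lemma 6.** *At regular points with $s$ and $|\zeta|$ small, $T$ has a holomorphic, locally invertible branch with*
$$\bar y=y+\omega(y)\big(1+O(|\zeta|+s)\big),\qquad K(\bar y)\bar\zeta=K(y)\big(\zeta+O(s^2)\big).\tag{5}$$
*There is a holomorphic function $E$, given by a universal local expression compatible with rescaling, such that*
$$E=mK\big(\zeta+O(s)\big),\qquad E\circ T-E=O\big(|mK|s^{10}\big).\tag{6}$$

*Proof.* This is the modified Hamiltonian construction [HLW, Ch. IX]. Let $\ell^\hbar(\sigma,w)$ be $\ell$ with $B(\sigma,\hbar w)$ in place of $B(\sigma,w)$. Define $T_\hbar$ by
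$$\bar y-y=\hbar w,\qquad q=\ell^\hbar_w-\tfrac\hbar2\ell^\hbar_\sigma,\qquad \bar q=\ell^\hbar_w+\tfrac\hbar2\ell^\hbar_\sigma.$$
Then $T_0=\mathrm{id}$, $T_1=T$, and $T_\hbar^*\vartheta-\vartheta=\hbar\,d\ell^\hbar$ for $\vartheta=q\,dy$.

Write formally $T_\hbar=\exp(\hbar X)$, and put $\mathcal A=(e^{\hbar L_X}-1)/(\hbar L_X)$, where $L_X$ is the Lie derivative. Then $L_X\vartheta=d\mathcal A^{-1}\ell^\hbar$. So $\vartheta(X)-\mathcal A^{-1}\ell^\hbar=E_0+O(\hbar)$ is a Hamiltonian for $X$, hence a formal invariant of $T_\hbar$. Let $E$ be its truncation after $\hbar^9$, evaluated at $\hbar=1$.

For the estimates, fix a regular point and mark its values with a star. Measure $y-y_*$, $w$, $q$ and $\ell^\hbar$ in the units $d_*$, $\omega_*$, $mK_*/\omega_*$ and $mK_*$. The equations keep their form, with $\hbar$ replaced by $\hbar\omega_*/d_*$.

The rescaled Lagrangian is uniformly bounded and holomorphic on a fixed polydisc in position, velocity and this new parameter. Its second velocity derivative at the centre is $2(1+W_*)/(1+\frac23W_*)$, which is bounded away from $0$. The implicit function theorem and Taylor's formula in the new parameter give (5) and (6) uniformly. ∎

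Derivatives of the error terms are controlled by Cauchy estimates in the same rescaled charts.

### 4.2 The unstable curve

If $k=1$, the fixed point $(a,0)$ is hyperbolic. Its local unstable manifold is a graph $q=G^u(y,m)$, with $G^u/m$ analytic in $(y,1/m)$. For $k\ge2$ we need a uniform substitute. Write $S(r)=\{0<|y-a|<r,\ |\arg(y-a)|<\alpha\}$.

**Lemma 7.** *Let $k\ge2$. There are $\alpha,\theta_0,r>0$ such that, for all small $\mu>0$, each of the domains*

- *(i) $y\in S(r\mu^{1/k})$, $\ |m|>\mu/2$,*
- *(ii) $y\in S(r)$, $\ \mu/2<|m|<2\mu$, $\ |\arg m|<2\theta_0$,*

*carries a holomorphic function $G^u$, real for real arguments, with the following properties. Its graph is mapped into itself by $T^{-1}$, backward orbits on it tend to $(a,0)$, and $\zeta=O(s)$ on it, uniformly in $\mu$. In (i), $G^u/m$ is holomorphic at $m=\infty$.*

*Proof.* The coordinate $\xi=\log(y-a)$ turns the sector into a half-strip. Put $\tau=\omega/(y-a)$, so that $|\tau|=s$. Then $s=O(\mu^{1/3})$ on both domains. By (4),
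$$\nu:=\frac{d\log\tau}{d\xi}=k\,\frac{1+2W/3}{1+W}-1+O(r).$$
Choose $\alpha$ small, and then $\theta_0$ and $r$ much smaller. In (i) $W$ is small, and in (ii) $\arg W$ is small. So $\operatorname{Re}\nu\ge\frac14$ and $|\nu|\le k$. Consequently $\arg\tau$ is small, and $\pm\arg\tau\ge\alpha/8$ on the edges $\operatorname{Im}\xi=\pm\alpha$. By (5),
$$\bar\xi=\xi+\tau\big(1+O(|\zeta|+s)\big),\qquad \bar\zeta=\zeta-2k\tau\zeta\big(1+O(|\zeta|+r)\big)+O(s^2).$$

Consider the graphs $\zeta(\xi)$ that are holomorphic in $(\xi,1/m)$, real for real arguments, and satisfy $|\zeta/\tau|\le M$ and $|\zeta_\xi|\le c_1$. On such a graph the displacement $\bar\xi-\xi$ has a small Lipschitz constant and points strictly outward along the boundary. So every $\bar\xi$ in the half-strip has a unique preimage there. Indeed, extend the displacement by nearest-point projection and apply the contraction principle; exterior points have exterior images.

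Under $T$, both $\zeta/\tau$ and the slope $\zeta_\xi$ are multiplied by
$$1-(2k+\nu)\tau+O\big(s(c_1+r+Ms)\big),$$
up to additive errors $O(s)$ and $O(Ms^2)$ respectively. For small $c_1,r,\mu$ this factor has modulus at most $1-s$. So the graph transform preserves our class, if $M$ is large and then $\mu$ is small.

The class is convex and compact for locally uniform convergence, and the transform is continuous. The Schauder–Tychonoff theorem gives a fixed graph. Along its backward orbits $\operatorname{Re}\xi$ decreases by at least $s/2$ per step, so these orbits tend to $(a,0)$. ∎

We write $G^s$ for the corresponding stable graph at $b$. On the graph of $G^u$, and on the graph of a connection,
$$\int_y^{\bar y}G=\ell(y,\bar y).\tag{7}$$
Indeed, the difference of the two sides has zero derivative by invariance, and it tends to $0$ at $a$.

## 5. From large $m$ to all $m>0$

**Proposition 8.** *If connections exist for arbitrarily large $m$, they exist for all $m>0$. Their graphs extend $G^u$ and $G^s$ and are analytic in $(y,m)\in(a,b)\times(0,\infty)$.*

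*Proof.* Put $\epsilon=1/m$. In this proof replace $\ell,q,G$ by $\epsilon\ell,\epsilon q,\epsilon G$, so that everything is defined at $\epsilon=0$. For all $\epsilon\ge0$ we have $\ell_{12}<0$ on the triangle $a\le y\le\bar y\le b$. Let $J\subset[0,\infty)$ be the set of parameters with a connection.

*$J$ is closed.* Subtract (3) at two points. Since $\ell_{12}<0$, the sum of the increments of $\psi$ and $\psi^{-1}$ is at most a constant times the increment of $y$. So connections are bi-Lipschitz, locally uniformly in $\epsilon$. A limit of connections is a homeomorphism $\psi\ge\mathrm{id}$ satisfying (3) and (7). It has no interior fixed point, by (7) and $\ell(y,y)=K(y)>0$.

*A connection agrees with $G^u$ and $G^s$.* By symmetry consider $G^u$. For $k=1$ this is the unstable manifold theorem. For $k\ge2$, take either $G$ or $G^u$, and let $U$ be its primitive vanishing at $a$. Because $\ell_{12}<0$, the function $y\mapsto U(y)+\ell(y,\bar y)$ on $(a,\bar y]$ is minimal at the preimage of $\bar y$. By (7),
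$$\ell(y,\bar y)\ge U(\bar y)-U(y),$$
with equality along that graph. Summing along a backward orbit of the other graph shows that each primitive is at most the other. So the graphs agree. The same argument and the identity theorem show that the two versions of $G^u$ in Lemma 7 agree.

*Continuation.* Let $\epsilon_0$ be an accumulation point of $J$. At $\epsilon_0$, the forward images of the unstable graph are regular analytic arcs inside a Lipschitz graph. So they have no vertical tangent. For $\epsilon$ near $\epsilon_0$, finitely many iterates therefore continue $G^u$, analytically in $(y,\epsilon)$, over a fundamental interval in the domain of $G^s$.

There $G^u-G^s$ vanishes for $\epsilon\in J$, hence identically. The two graphs then glue to a connection for all nearby $\epsilon$. So the set of accumulation points of $J$ is open and closed in $[0,\infty)$. It contains $0$, so it is everything. ∎

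We now assume the conclusion of Proposition 8 and derive a contradiction.

## 6. A nondegenerate endpoint

Suppose $k=1$ or $k'=1$. By symmetry let $K=\gamma(y-a)^2+\cdots$, where $0<\gamma<1$.

### 6.1 The limit problem

The substitution $y=a+mY$, with $q$ measured in units of $m^2$, replaces $(K,m)$ by $(m^{-2}K(a+mY),1)$. This family is analytic at $m=0$. Its limit, the *model*, has $K=\gamma Y^2$ and $m=1$. For the model, (2) reads
$$H_n=\gamma\big(Y_n-\tfrac12\big)^2+\tfrac{1-\gamma}4v_n^2,\qquad H_{n+1}=\gamma\big(Y_{n+1}+\tfrac12\big)^2+\tfrac{1-\gamma}4v_n^2.$$
With $A=8\gamma/(1-\gamma)$ and $\Pi_n=AY_n$, this becomes
$$\Pi_{n+1}=\Pi_n+A(v_n-1),\qquad Q_{n+1}=Q_n+\Pi_{n+1},\qquad v_n^2=Q_n.\tag{8}$$
Equivalently $Q_{n+1}-2Q_n+Q_{n-1}=A(v_n-1)$, a reversible recurrence. Unless stated otherwise, $v_n$ is the principal root, with $v_n=i\sqrt{-Q_n}$ when $Q_n<0$.

Lemma 6 applies to the model for large $Y$, with $d=|Y|$, because $B$ is constant. Here $\omega\sim\mathrm{const}\cdot Y^{2/3}$ and $s\asymp|Y|^{-1/3}$. For small $c_0$ and large $R_0$, put
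$$\mathcal U=\{|Y|>R_0,\ |\arg Y|<\tfrac1{10},\ |\zeta|<c_0\}.$$
By (5), a step in $\mathcal U$ adds nearly a positive constant to $Y^{1/3}$, and $|\bar\zeta|\le(1-cs)|\zeta|+O(s^2)$. So $\mathcal U$ is forward invariant. By (6), the limit $\mathcal E=\lim E\circ T^n$ exists and is holomorphic on $\mathcal U$, with
$$\mathcal E=E+O(|Y|^{-1})=\gamma Y^2\big(\zeta+O(|Y|^{-1/3})\big).\tag{9}$$
Call an orbit *escaping* if it eventually enters $\mathcal U$. Escaping is an open condition, and $\mathcal E$ is holomorphic on holomorphic families of escaping orbits.

**Lemma 9.** *An orbit escapes if $\operatorname{Im}Q_n>0$ and $\operatorname{Im}\Pi_n>0$ for some $n$. It also escapes if it is real and $Q_n\to+\infty$.*

*Proof.* In the first case $\operatorname{Im}\Pi_n$ increases, so $\operatorname{Im}Q_n\to\infty$. In both cases $|v_n|\to\infty$ and $0\le\arg v_n\le\pi/2$. Summing (8) twice gives
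$$2\limsup\arg v_n=\limsup\arg Q_n\le\limsup\arg\Pi_n\le\limsup\arg v_n.$$
So all three arguments tend to $0$. Moreover $|\Pi_n|\to\infty$, and $|Q_n|$ eventually increases. Now sum
$$\Pi_{n+1}^2-\Pi_n^2=A(v_n-1)(\Pi_n+\Pi_{n+1}).$$
This gives $\Pi_n^2=O(|v_n|^3)$, so $\Pi_n/Q_n\to0$. The right side is therefore asymptotic to $\frac{2A}3(v_{n+1}^3-v_{n-1}^3)$. Summing again gives $\Pi_n^2\sim\frac{4A}3v_n^3$, that is, $\gamma Y_n^2\sim\frac{1-\gamma}6v_n^3$. This says that $\zeta_n\to0$. ∎

The fixed point is $(\Pi,Q)=(0,1)$. By (8), the inequalities $dQ>0$ and $d\Pi>0$ for a variation propagate forward while $v>0$. Orbits on the upper unstable branch tend to $+\infty$. Those on the lower branch decrease concavely until $Q\le0$. So the unstable curve, followed as far as $Q=0$, is a graph $\Pi=p(Q)$. The function $p$ is analytic near $[0,\infty)$, with $p'>0$ and $p(1)=0$.

**Lemma 10.** *If connections exist for all $m>0$, then $\mathcal E$ is constant on the upper unstable branch.*

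*Proof.* For $y\in(a,b)$, consider the orbit through $(y,G(y))$. Let $e_m(y)$ be the value of $E/m^3$ at its first point to the right of $(a+b)/2$.

Between $a+Rm$ and the midpoint, $K\asymp d^2$ and $s\asymp(m/d)^{1/3}$. While $\zeta$ is small, each step increases $\log d$ by an amount comparable to $s$. By (6), the total change of $E$ on this stretch is at most
$$C\int_{Rm}^\infty mx^2\Big(\frac mx\Big)^3\frac{dx}x=\frac{Cm^3}R.$$
By (6) again, $|\zeta|\le C(|\zeta_{\rm initial}|+R^{-1/3})$ throughout. So, inductively, $\zeta$ does stay small.

Fix $Y>0$. Any fixed number of rescaled iterates of $(a+mY,G(a+mY))$ converges, as $m\to0$, to the model orbit on the upper branch through $Y$. That orbit escapes. Letting first $m\to0$ and then $R\to\infty$ gives
$$e_m(a+mY)\to\mathcal E(Y),$$
where $\mathcal E(Y)$ is the value on that orbit.

If $k'=1$, the same argument at $b$ shows that $e_m(b-m)$ has a limit $e$. If $k'\ge2$, then $s=O(m^{1/3})$ on the right half of $(a,b)$. By Lemma 7, $\zeta$ is small near $b$ and $E\to0$ along the orbit. Summing (6) backward from $b$ gives $E=O(m^4)$ up to the midpoint. So again $e_m(b-m)\to e$, now with $e=0$.

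Given a small $m_1>0$, choose $n$ with $\psi_{m_1}^n(a+m_1Y)>b-m_1$. For this $n$, $\psi_m^n(a+mY)\to a$ as $m\to0$. By continuity, $\psi_m^n(a+mY)=b-m$ for some $m<m_1$. So $e_m(a+mY)=e_m(b-m)$ for arbitrarily small $m$, and $\mathcal E(Y)=e$ for every $Y$. ∎

### 6.2 Monodromy

**Lemma 11.** *For every $A>0$, $\mathcal E$ is not constant on the upper unstable branch.*

*Proof.* For $\rho\in\mathbb R$, consider the orbit of (8) with
$$v_0=\rho,\qquad Q_0=\rho^2,\qquad \Pi_0=p(\rho^2),$$
and principal roots for $n\ge1$. Negative $\rho$ means that one impact uses the other root. Suppose that $\mathcal E=e$ for $\rho>1$. We will continue this identity to large negative $\rho$.

*Step 1: a monotonicity property.* At a point with $v>0$, call a variation *steep* if $dQ>0$, $d\Pi>0$ and $2Q\,d\Pi>\Pi\,dQ$. The last condition says that $d(\Pi/\sqrt Q)>0$.

Steepness propagates forward while $Q>0$. This is clear if $\bar\Pi\le0$. If $\bar\Pi>0$, then
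$$2\bar Q\,d\bar\Pi-\bar\Pi\,d\bar Q=(2Q\,d\Pi-\Pi\,dQ)+A\,dQ+\bar\Pi\,d\bar\Pi>0.$$
The unstable curve is steep near the fixed point. Hence $p(u^2)/u$ has positive derivative for all $u>0$. It tends to $+\infty$, by the asymptotics in Lemma 9.

*Step 2: the real orbits.* Reversing the past of $(p(\rho^2),\rho^2)$ gives an orbit $Q_n^s\to1$ with $Q_0^s=Q_0$ and
$$Q_1-Q_1^s=F(\rho):=2p(\rho^2)+A(\rho-1).$$
For $n\ge1$, while $Q_n>0$, the second difference of $Q_n-Q_n^s$ has the sign of $Q_n-Q_n^s$. So if $F>0$, the orbit stays positive and tends to $+\infty$. If $F<0$, there is a first $n\ge1$ with $Q_n\le0$.

On $[0,\infty)$ we have $F'>0$ and $F(1)=0$. For $u>0$, the function
$$F(-u)/u=2p(u^2)/u-A-A/u$$
has positive derivative and changes sign. So $F$ has exactly two zeros, $\rho_c<0$ and $1$. Both are simple, and $F<0$ exactly between them.

*Step 3: continuation along $(\rho_c,1)$.* Let $n\ge1$ be the first index with $Q_n\le0$. If $Q_n<0$, then $\operatorname{Im}\Pi_{n+1}=\operatorname{Im}Q_{n+1}>0$. The orbit escapes, and $\mathcal E$ is analytic in $\rho$ nearby.

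If $Q_n=0$, we claim that $dQ_n/d\rho\ne0$. For $\rho\ge0$ this holds because $dQ_1/d\rho$ and $d\Pi_1/d\rho$ are positive. For $\rho=-u<0$, suppose that $dQ_n/du=0$. Then $dQ_{n-1}/du\neq0$, since otherwise the whole variation would vanish.

Read the orbit backward, as $0,Q_{n-1},\dots,Q_0$. Up to sign, the variation is steep at $Q_{n-1}$, and hence at $Q_0$. The sign is positive because $dQ_0/du>0$. So $-\Pi_1/u$ has positive derivative. But $\Pi_1/u=p(u^2)/u-A-A/u$ also has positive derivative. This contradiction proves the claim.

At such a point we can therefore use $v_n$ as a local parameter in place of $\rho$. At $v_n=0$ we have $Q_{n+1}=-Q_{n-1}-A<0$, so we obtain a holomorphic family of escaping orbits. Its rays $v_n>0$ and $v_n\in i\mathbb R_+$ are our orbits on the two sides of the given $\rho$. Thus, if $\mathcal E=e$ on one subinterval of $(\rho_c,1)$, the same holds on all of it.

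*Step 4: passing the zeros of $F$.* Near a zero, use $F$ as the parameter. At $F=0$, the sequence $d(Q_n-Q_n^s)/dF$ begins with $0,1$ and is convex, while $dQ_n^s/dF\to0$. So $dQ_N/dF>0$ and $d\Pi_N/dF>0$ for some $N$.

By Lemma 9, all orbits in a small half-disc $\operatorname{Im}F>0$ escape. On both sides of $F=0$, their boundary values are our orbits for real $\rho$, because $Q_n$ lies in the upper half-plane for $n\ge N$. So the identity $\mathcal E=e$ passes both zeros, and it holds for $\rho<\rho_c$.

*Step 5: the contradiction.* By (9) and Cauchy's estimate, $\mathcal E$ is strictly increasing in small real $\zeta$ at each large real $Y$. So a real escaping orbit with $\mathcal E=e$ eventually lies on the upper unstable branch.

Take $\rho<\rho_c$. Iterating backward with positive roots, we find that $(\Pi_1,Q_1)$ lies on that branch. Its predecessor on the branch has $Q=Q_1-\Pi_1=\rho^2$. Therefore $\Pi_1=p(\rho^2)+A(|\rho|-1)$. But $\Pi_1=p(\rho^2)+A(\rho-1)$ by definition, a contradiction. ∎

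Lemmas 10 and 11 prove Theorem 5 when $\min(k,k')=1$.

## 7. Two degenerate endpoints

Let $k,k'\ge2$, and write $m=\mu e^{i\theta}$ with $\mu\to0$. Now $s=O(\mu^{1/3})$ at all regular points considered. We rotate $m$ almost to the negative axis, and then reach a contradiction at a complex grazing impact.

### 7.1 Transport along trajectories

We use two scalings. In each of them a step of $T$ is a small number $\tau>0$ times a field that converges as $\mu\to0$.

- **Outer scaling.** Here $Y=y$ stays away from $a$ and $b$, and $\tau=\mu^{1/3}$. The limit field is $(6e^{i\theta}K/\kappa)^{1/3}$.
- **Inner scaling.** Write $K=\gamma(y-a)^{2k}+\cdots$. Put $y=a+\lambda Y$ with $\gamma\lambda^{2k}=\mu^2/12$, and $\tau=\mu/\lambda$. With $V=1+W$, the limit field and the limit of the curve $\zeta=0$ are
$$\dot Y=e^{i\theta}(V-1),\qquad 1-3V^2+2V^3=e^{-2i\theta}Y^{2k},\qquad \frac H{m^2}=\frac1{12}+\frac{V^3}6.\tag{10}$$

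*Trajectories* are the real-time integral curves of the limit field. We measure short distances near $y$ in *steps* of length $|\omega(y)|$.

**Lemma 12.** *In either scaling, suppose a holomorphic invariant graph with $\zeta=O(\tau)$ is given over one of the following sets:*

1. *a fixed neighbourhood of a regular point $Y_0$;*
2. *the points within five steps of a fixed segment through $Y_0$ that is transverse to the limit field.*

*Then, for small $\mu$, the graph continues analytically along any compact regular trajectory through $Y_0$, on discs of fixed radius and with $\zeta=O(\tau)$. This is uniform in compact families of trajectories and preserves holomorphic dependence on $m$.*

*Proof.* By (5) and the discrete Gronwall inequality, during $O(1/\tau)$ steps $\zeta$ stays $O(\tau)$ and $Y$ follows the limit flow up to $o(1)$.

In case 1, the maps induced on $Y$ are thus uniformly close to flow maps, and hence univalent on a smaller disc. So the iterates of the graph are graphs. Consecutive iterates agree on their overlap, by invariance.

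In case 2, Cauchy's estimate bounds $d\zeta/dY$ within four steps of the segment. Also $DT^j=I+O(|j|\tau)$ for $|j|\le c/\tau$. For small $c$, these iterates are therefore graphs over strips that are still transverse to the field. Consecutive strips overlap, the graphs agree there, and the strips fill a fixed neighbourhood of $Y_0$. This reduces case 2 to case 1. ∎

Apply this in the outer scaling to $G^u$ from Lemma 7(ii). For $\theta=0$ the real axis is a trajectory. So, after decreasing $\theta_0$, $G^u$ continues to a fixed neighbourhood of $[a+r/2,b-r/2]$, for all $m$ in (ii). By Proposition 8 it agrees with $G^s$ for real $m$, and hence for all these $m$. We conclude:

$(*)$ *For $|\theta|\le\theta_0$, the graph of $G^u$ continues along $(a,b)$ to that of $G^s$, on discs of radius comparable to $d$, with $\zeta=O(s)$.*

### 7.2 Rotating the parameter

Let $I=[a+\frac r2\mu^{1/k},\,b-\frac r2\mu^{1/k'}]$. By Lemma 7(i), $G^u$ and $G^s$ are defined near its endpoints for every $\theta$.

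**Proposition 13.** *Fix $\theta_*\in(\theta_0,\pi)$. For small $\mu$ and $m=\mu e^{i\theta_*}$, $G^u$ continues analytically, with $\zeta=O(s)$, to all points within five steps of $I$.*

*Proof.* Let $\theta\in[\theta_0/2,\theta_*]$. On $I$, $|W|$ is bounded below, and $-\theta\le\arg W\le-\frac23\theta$ by (4). So $I$ is regular, and
$$0<c\le\arg\omega=-\tfrac12\arg\big(1+\tfrac23W\big)\le\pi/3\quad\text{on }I.\tag{11}$$
Thus the dynamics crosses $I$ transversally.

In this proof, $n(y)$ and $s(y)$ denote the values of $|\omega|$ and $s$ at $m=\mu$. They are comparable to the values at the parameters considered. Let $\Omega_R$ be the union of the discs $D(y,Rn(y))$, $y\in I$.

Call a holomorphic graph $\zeta(y)$ over $\Omega_R$ *admissible* if $|\zeta|\le Ms$ and it agrees with $G^u$ and $G^s$ near the respective endpoints of $I$. We choose $R$ and $M$ large, and then $\mu$ small. By analytic continuation from the left endpoint, an admissible graph satisfies (7) and is invariant under $T^{\pm1}$ over $\Omega_{R/2}$.

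*Step 1: an admissible graph extends to $\Omega_{2R}$ with $|\zeta|\le Ms/2$.* Fix $y_*\in I$ and write $y=y_*+\omega_*z$. For bounded $z$ and $|\zeta|\le2Ms_*$, (5) gives
$$\bar z=z+1+o(1),\qquad \bar\zeta=\zeta+o(s_*).\tag{12}$$
Let $q_*$ be the momentum at $y=y_*$, $\zeta=0$. Use $\partial_qE_0=w$ and the Legendre relation between $E_0$ and the Lagrangian. For $|z|\le7$ they give
$$G=q_*+\frac{mK_*}{\omega_*}\big(\zeta+O(s_*)\big),\qquad \ell(y,\bar y)=G(y)(\bar y-y)-mK_*\big(\zeta+O(s_*)\big).$$
The constants here are independent of $R$ and $M$, once $\mu$ is small. Substituting in (7), we get
$$\int_z^{\bar z}\zeta\,dz=O(s_*)\qquad(|z|\le5).$$
Cauchy's estimate gives $|\zeta_z|\le CMs_*/R$. Hence
$$|\zeta|\le CMs_*/R+Cs_*\le Ms_*/4\qquad(|z|\le5).$$
This improved bound holds along all of $I$. By Lemma 7 it also holds for any bounded number of steps beyond the endpoints.

In the $z$-plane, the real $y$-axis is a line transverse to the horizontal, by (11). Take a long but bounded piece of the strip of horizontal half-width $3$ around this line. By (12), for each fixed integer $j$, $T^j$ maps the graph over this strip to a graph over an approximate translate by $j$. Consecutive images agree on their overlap, by invariance.

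A bounded number of these images covers $D(y_*,2Rn(y_*))$, and $|\zeta|\le Ms/2$ on them by (12). The extensions for different $y_*$ agree by the identity theorem. This proves Step 1.

By Montel's theorem, the set of $\theta$ with an admissible graph is closed. It contains $[\theta_0/2,\theta_0]$ by $(*)$. So it remains to prove the following.

*Step 2: if admissible graphs exist for parameters $m_j\to m_\infty$ on our arc, with $m_j\ne m_\infty$, then they exist for all $m$ near $m_\infty$.* By Step 1 we may assume that they converge uniformly on $\Omega_R$ to an admissible graph $\zeta_\infty$.

Step 1 also provides a finite cover of $\overline{\Omega_R}$ by small discs $D_i$ with the following property. Every admissible pair $(\zeta,m)$ near $(\zeta_\infty,m_\infty)$ satisfies
$$\zeta=\mathcal T_i(\zeta,m)\quad\text{on }D_i\cap\Omega_R.\tag{13}$$
Near the endpoints of $I$, $\mathcal T_i$ is the graph of $G^u$ or $G^s$. Elsewhere it is the image, under a fixed iterate of $T$, of the graph of $\zeta$ over a compact disc in $\Omega_R$.

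Let $\mathcal B$ be the Hilbert space of square-integrable holomorphic functions on $\Omega_R$. By the implicit function theorem, each $\mathcal T_i$ is holomorphic near $(\zeta_\infty,m_\infty)\in\mathcal B\times\mathbb C$, with values in the bounded holomorphic functions on $D_i$. Its derivative is compact, because it factors through restriction to a compact subset of $\Omega_R$.

The restriction of $\mathcal B$ to the pieces $D_i\cap\Omega_R$ is bounded below in $L^2$. So the linearization of (13) has finite-dimensional kernel and closed range. Project (13) onto that range and apply the implicit function theorem. The solutions of (13) near $(\zeta_\infty,m_\infty)$ then form an analytic subset of a finite-dimensional complex manifold.

This subset contains the pairs $(\zeta_j,m_j)$. So the function $m$ is non-constant on one of its irreducible components through $(\zeta_\infty,m_\infty)$. By the open mapping theorem, (13) has a solution near $\zeta_\infty$ for every $m$ near $m_\infty$.

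By (13), these solutions satisfy the endpoint conditions and are uniformly close to $\zeta_\infty$. Since $|\zeta_\infty|\le Ms/2$, they are admissible. ∎

### 7.3 Surrounding a grazing point

We now use the inner scaling, in which the sector of Lemma 7(i) is a fixed sector $S_*$. By (10), the limit curve has a square-root branch point, with $V=0$, at
$$Y_*=e^{i(\theta-\pi)/k}.$$
For $\theta=\pi$, the interval $(0,1)$ is a trajectory from $S_*$ to $Y_*=1$. For $\theta$ slightly less than $\pi$, the point $Y_*$ lies just below the real axis.

Take a small fixed disc $D(1,2\eta)$ and slit it vertically downward from $Y_*$. On the slit disc $V$ is single-valued and small, and on the real diameter it is the branch used in §7.2. Put
$$t(Y)=\int_{Y_*}^Y\frac{dY}{e^{i\theta}(V-1)}.$$
The derivative of $t$ is close to $1$. So the trajectories, which are the level curves of $\operatorname{Im}t$, are nearly horizontal, and $\operatorname{Im}t<0$ on the slit. The zero level consists of a trajectory $\Gamma_-$ entering $Y_*$ and a trajectory $\Gamma_+$ leaving it.

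For $\theta=\pi$, $\operatorname{Im}t$ vanishes on $[1-\eta,1]$ and is negative on $(1,1+\eta]$. For $\theta<\pi$, it decreases strictly along the real axis, by (11), and it is positive directly above $Y_*$. So, for $\theta$ close to $\pi$, $\Gamma_+$ crosses the real axis at a point $Y_c$ close to $1$.

On $[1-\eta,Y_c)$, $\operatorname{Im}t$ is positive and uniformly small. The backward trajectories from these points miss the slit and pass close to $1-\eta$. By continuous dependence they then reach $S_*$. So do $\Gamma_-$ and the backward trajectories from $(0,1-\eta]$. Fix such a $\theta=\theta_*$.

Transport $G^u$ along these trajectories by Lemma 12. Transports along neighbouring trajectories agree. So the germs obtained at the points of $(0,Y_c)$ form the analytic continuation of $G^u$ along the real axis, which is the graph of Proposition 13. By case 2 of Lemma 12, that graph also extends to a fixed neighbourhood of $Y_c$.

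Put
$$Z=-e^{-i\theta}(Y-Y_*),\qquad \mathcal H=\frac H{m^2}-\frac1{12},\qquad \mathcal K(Z)=\frac K{m^2}-\frac1{12}.$$
As $\mu\to0$, $\mathcal K$ converges to a function $\beta Z+O(Z^2)$ with $\beta\ne0$. Fix a small $\delta>0$, and then take $\mu$ small. The constants below do not depend on $\delta$.

Let $D_\pm=\{|Z\mp\delta|<\delta/2\}$. Forward transport from $S_*$ gives a graph $\mathcal H=\mathcal G_-(Z)$ over $D_-$. Backward transport from the neighbourhood of $Y_c$ gives a graph $\mathcal H=\mathcal G_+(Z)$ over $D_+$. By (10) and Cauchy's estimate,
$$\mathcal G_\pm=O(\delta^{3/2}),\qquad \mathcal G_\pm'=O(\delta^{1/2})\qquad\text{for }|Z\mp\delta|\le\delta/3.\tag{14}$$

The trajectory through $Z=-\delta+i\delta/8$ passes above $Y_*$, crosses $D_+$, and meets the real axis just left of $Y_c$. Along it, therefore, $\mathcal G_-$ continues to $\mathcal G_+$. Put $n=\lfloor2\delta/\tau\rfloor$. We have shown:

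$(**)$ *For $Z_0$ near $-\delta+i\delta/8$, a holomorphic branch of $T^n$ maps $(Z_0,\mathcal G_-(Z_0))$ into the graph of $\mathcal G_+$.*

### 7.4 The contradiction

From now on let $V=v/m$ exactly. Equations (2) become
$$\bar Z=Z+\tau(1-V),\qquad \bar{\mathcal H}=\mathcal H-\tau V\mathcal K'\big(\tfrac12(Z+\bar Z)\big),\tag{15}$$
together with
$$\begin{aligned}\mathcal N:=\mathcal H-\mathcal K(Z+\tfrac\tau2)&=\tfrac14V^2\big(1+O(\tau^2)\big),\\ \bar{\mathcal H}-\mathcal K(\bar Z-\tfrac\tau2)&=\tfrac14V^2\big(1+O(\tau^2)\big).\end{aligned}\tag{16}$$
The error terms are holomorphic in $(Z,V)$. So $V$ is a holomorphic function of $(Z,\sqrt{\mathcal N})$, and each step involves the choice of one square root. For $Z=O(\delta)$, (15) gives
$$\bar{\mathcal N}-\mathcal N=-\tau\big(\beta+O(\delta)\big).\tag{17}$$

Start on the graph of $\mathcal G_-$ with $|Z_0+\delta|\le\delta/4$. For any choice of square roots and all $0\le i\le n$, induction gives
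$$V_i=O(\delta^{1/2}),\qquad Z_i=Z_0+i\tau+O(\delta^{3/2}),\qquad \mathcal N_i=-\beta(Z_0+i\tau)+O(\delta^{3/2}).$$
In particular $|Z_n-\delta|<\delta/3$.

The germ of orbits in $(**)$ is built from finitely many successive square roots. It therefore continues to a connected finite branched cover $\mathcal R$ of the disc $|Z_0+\delta|<\delta/4$. By the identity theorem, $\mathcal H_n=\mathcal G_+(Z_n)$ on all of $\mathcal R$.

Let $j=\lfloor\delta/\tau\rfloor$. Over the centre of the disc $|\mathcal N_j|=O(\delta^{3/2})$, while near its boundary $|\mathcal N_j|\ge|\beta|\delta/5$. By the minimum modulus principle, $\mathcal N_j$ vanishes at some point of $\mathcal R$.

On the corresponding orbit, (17) gives $|\mathcal N_i|\ge\frac12|\beta|\tau|i-j|$. So every step $i\ne j$ is locally holomorphic in $(Z,\mathcal H)$, with differential $I+O(\tau|\mathcal N_i|^{-1/2})$. Moreover
$$\sum_{i\ne j}\tau|\mathcal N_i|^{-1/2}=O(\sqrt{\tau n})=O(\delta^{1/2}).$$
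Thus the steps before $j$ compose to a local biholomorphism with differential $I+O(\delta^{1/2})$, and so do the steps after $j$. By (14), for nearby points of $\mathcal R$, each of $(Z_j,\mathcal H_j)$ and $(Z_{j+1},\mathcal H_{j+1})$ moves on a holomorphic graph of slope $O(\delta^{1/2})$.

On these two graphs, the left sides of (16) have derivative $-\beta+O(\delta^{1/2})\ne0$ with respect to $Z_j$ and $Z_{j+1}$. So $V_j$ is a local parameter on $\mathcal R$, and
$$Z_j=\mathrm{const}+O(V_j^2),\qquad Z_{j+1}=\mathrm{const}+O(V_j^2).$$
This contradicts $Z_{j+1}-Z_j=\tau(1-V_j)$. Theorem 5 follows, and with it Theorem 1. ∎
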